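\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\vx}{\operatorname{vert}}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotically tight bounds on Helly numbers of crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(n,k)$ be the largest Helly number of a union of $k$ translates of a lattice in $\R^n$. Doignon's theorem says that $H(n,1)=2^n$. Garber determined $H(2,k)$ and, in higher dimensions, obtained the bounds $2^{n-2}(k+6)\le H(n,k)\le 2^nk$ for $k\ge 6$.

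We close this gap up to an additive term independent of $k$: for every fixed $n\ge3$ one has $H(n,k)=(2^n-2)k+O(1)$. The main step is to show that only boundedly many of the translates can contain more than $2^n-2$ vertices of an empty polytope. We also find the exact value $H(n,2)=2^{n+1}-2$. Lastly, we prove that Garber's bound $2^{n+m}$ for cut-and-project sets with an $m$-dimensional convex window is optimal up to a factor that tends to $1$ as $n\to\infty$, uniformly in $m$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Doignon~\cite{Doignon}, also found by Bell~\cite{Bell} and Scarf~\cite{Scarf}, finitely many convex sets in $\R^n$ share an integer point as soon as any $2^n$ of them do, and the number $2^n$ is optimal. This paper is concerned with what becomes of $2^n$ when the lattice is replaced by an arbitrary discrete periodic set. The relevant quantities are as follows.

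\begin{defn}[Helly numbers of crystals]
The Helly number $h(S)$ of a set $S\subseteq\R^n$ is the least $h$ such that every finite family of convex sets whose intersection misses $S$ has a subfamily of size at most $h$ whose intersection misses $S$.

A $k$-crystal is a union of $k$ distinct translates of a lattice of rank $n$ in $\R^n$. We write $H(n,k)$ for the maximum of $h(S)$ over all $k$-crystals $S\subseteq\R^n$.
\end{defn}

Call a polytope $P$ \emph{$S$-empty} if $S\cap P$ is exactly the vertex set $\vx(P)$. If $S$ is \emph{discrete}, meaning that it has finitely many points in each bounded region, then such polytopes determine the Helly number.

\begin{prop}[{Hoffman~\cite{Hoffman}; Averkov~\cite[Thm.~2.1]{Averkov}}]\label{propEmpty}
For a discrete set $S\subseteq\R^n$, the number $h(S)$ is the supremum of $|\vx(P)|$ over all $S$-empty polytopes $P$.
\end{prop}

This is also the simplest case of the polytopal description of quantitative Helly numbers in~\cite{AGPSW}.

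The study of $H(n,k)$ was initiated by Garber~\cite{Garber}. Helly numbers are subadditive under unions, and so Doignon's theorem yields
\begin{equation}\label{eqUnion}
  H(n,k)\le 2^nk .
\end{equation}
In the plane this is far from the truth. Garber computed $H(2,k)$ for all $k$ and found that $H(2,k)=k+6$ for $k\ge6$. Taking products with $\Z^{n-2}$, he deduced
\begin{equation}\label{eqGarberLower}
  H(n,k)\ge 2^{n-2}(k+6)\qquad\text{for } k\ge 6 .
\end{equation}
To our knowledge, \eqref{eqUnion} and \eqref{eqGarberLower} have remained the best bounds for $n\ge3$. They leave the growth rate of $H(n,k)$ in $k$ undetermined by a factor of four.

Garber also treated quasicrystals. Let $\pi_1,\pi_2$ be the projections of $\R^n\times\R^m$ onto its factors, let $\Lambda\subseteq\R^n\times\R^m$ be a lattice of full rank such that $\pi_1$ is injective on $\Lambda$ and $\pi_2(\Lambda)$ is dense, and let $W\subseteq\R^m$ be a convex body. Then $S=\pi_1(\Lambda\cap(\R^n\times W))$ is the \emph{cut-and-project set} with \emph{window} $W$. It is discrete, and it is shown in~\cite{Garber} that
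\begin{equation}\label{eqGarberCP}
  h(S)\le 2^{n+m}.
\end{equation}

\subsection*{Our contribution}
We begin with a result on how the vertices of an empty polytope can be distributed among the translates that make up a crystal.

\begin{thm}\label{thmDistribution}
For every $n\ge2$ there is a constant $\gamma(n)$ with the following property. Let $S\subseteq\R^n$ be a $k$-crystal with $k\ge2$ and let $P$ be an $S$-empty polytope. Then
\begin{itemize}
\item[(a)] each of the $k$ translates contains at most $2^n-1$ vertices of $P$;
\item[(b)] at most $\gamma(n)$ of them contain exactly $2^n-1$ vertices of $P$.
\end{itemize}
\end{thm}

For $n=2$ this is part of the case analysis in~\cite{Garber}, which rests on the fact that all empty lattice triangles are unimodularly equivalent. From dimension three on there are infinitely many inequivalent empty lattice polytopes, and our proof does not use a classification. Combined with a matching construction, Theorem~\ref{thmDistribution} gives our main result.

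\begin{thm}\label{thmCrystals}
Let $n\ge3$ and $k\ge2$. Then
\[
  (2^n-2)k+2\;\le\; H(n,k)\;\le\;(2^n-2)k+\min\{k,\gamma(n)\}.
\]
In particular, $H(n,2)=2^{n+1}-2$ and $\lim_{k\to\infty}H(n,k)/k=2^n-2$.
\end{thm}

For example, $H(3,k)=6k+O(1)$, whereas \eqref{eqUnion} and \eqref{eqGarberLower} place this number between $2k+12$ and $8k$. The assumption $n\ge3$ is necessary, since the limit equals $1$ for $n=2$. Our constant $\gamma(n)$ is a very large Ramsey number, and we do not determine the exact additive term for $k\ge3$.

The same construction shows that \eqref{eqGarberCP} leaves little room for improvement.

\begin{thm}\label{thmCP}
For all $n\ge3$ and $m\ge1$ there is a cut-and-project set $S\subseteq\R^n$ with an $m$-dimensional convex window such that
\[
  h(S)\ge\bigl(1-2^{-\lceil n/2\rceil}\bigr)^2\cdot 2^{n+m}.
\]
For $n=2$ and every $m\ge1$ there is such a set with $h(S)\ge\frac{3}{16}\cdot2^{2+m}$.
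\end{thm}

Hence the exponential dependence on $m$ cannot be avoided even in the plane.

\subsection*{Applications}
In integer programming, $k$-crystals arise from congruence constraints that confine the vector of variables to $k$ residue classes modulo a full-rank sublattice of $\Z^n$. The crystals behind the lower bound in Theorem~\ref{thmCrystals} are rational, so after scaling they are of this kind. By the upper bound, a finite system of linear inequalities that is infeasible under such a constraint has an infeasible subsystem of at most $(2^n-2)k+\gamma(n)$ inequalities.

Cutting planes for such problems are derived from \emph{maximal $S$-free sets}, that is, inclusion-maximal $n$-dimensional convex sets whose interior misses $S$. For discrete $S$ with $h(S)<\infty$, these sets are polyhedra and their largest number of facets is $h(S)$; see~\cite{Averkov,AGPSW}. We therefore obtain the following.

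\begin{cor}
For fixed $n\ge3$, the largest number of facets of a maximal $S$-free set, taken over all $k$-crystals $S\subseteq\R^n$, is $(2^n-2)k+O(1)$.
\end{cor}

\subsection*{Open questions}
Two points are left unresolved by our results.
\begin{enumerate}
\item Is $H(n,k)=(2^n-2)k+2$ for all $n\ge3$ and all $k$? By Theorems~\ref{thmDistribution}(a) and~\ref{thmCrystals}, this holds in a given dimension if and only if one can take $\gamma(n)=2$. It is thus enough to decide the case $k=3$.
\item For fixed $n$, how does the largest possible value of $h(S)/2^{n+m}$ for cut-and-project sets behave as $m\to\infty$?
\end{enumerate}

\subsection*{Structure, notation and terminology}
Theorems~\ref{thmDistribution}, \ref{thmCrystals} and~\ref{thmCP} are proved in Sections~\ref{sectDistribution}, \ref{sectCrystals} and~\ref{sectCP}, in this order.

We put $\N:=\{1,2,\ldots\}$ and $[k]:=\{1,\ldots,k\}$, and we abbreviate convex hull and interior by $\conv$ and $\interior$. A vector $u$ \emph{exposes} a point $x$ in a finite set $X\ni x$ if $\sprod{u}{x}>\sprod{u}{y}$ for all $y\in X\setminus\{x\}$. Such a vector exists if and only if $x$ is a vertex of $\conv(X)$. The \emph{width} of a compact set $X$ with respect to $u$ is
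\[
  w(X,u):=\max_{x,y\in X}\sprod{u}{x-y}.
\]
A \emph{lattice $d$-polytope} is a $d$-dimensional polytope with vertices in $\Z^d$. It is \emph{hollow} if its interior contains no point of $\Z^d$. Since all our questions about crystals are affinely invariant, the underlying lattice is always taken to be $\Z^n$.

\section{Vertices of empty polytopes in crystals}\label{sectDistribution}

This section contains the proof of Theorem~\ref{thmDistribution}. We start from the parity argument behind Doignon's theorem. If $S$ is a union of translates of $\Z^n$, then two distinct vertices of an $S$-empty polytope are never congruent modulo $2\Z^n$, because their midpoint would belong to $S$. So each translate contains at most $2^n$ vertices. To exclude equality, we use a covering argument that is standard in the theory of self-affine tiles; see~\cite{Bandt}.

\begin{proof}[Proof of Theorem~\ref{thmDistribution}(a)]
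Suppose that one translate contains a set $A$ of $2^n$ vertices of $P$. After a translation, $0\in A\subseteq\Z^n$. Then $\Z^n=A+2\Z^n$, and iteration gives
\[
  \Z^n=A+2A+\dots+2^{s-1}A+2^s\Z^n\qquad\text{for all } s\in\N .
\]
Dividing by $2^s$ and using $0\in A$, we get $2^{-s}\Z^n\subseteq\conv(A)+\Z^n$. The right-hand side is closed, so it equals $\R^n$. Hence $\conv(A)$ meets every translate of $\Z^n$. As $k\ge2$, it contains a point of $S\setminus A$. This point lies in $P$ and is not a vertex of $P$, a contradiction.
\end{proof}

Part (b) requires some preparation. We discard all translates that contain fewer than $2^n-1$ vertices, along with the vertices in them. What remains is again a crystal with an empty polytope, for which we keep the notation $S$, $k$ and $P$. Our task is to bound $k$.

Let $A_i$ be the set of vertices of $P$ in the $i$-th translate. It misses exactly one of the $2^n$ classes modulo $2\Z^n$ in this translate. Choose a point $c_i$ in the missing class, so that
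\begin{equation}\label{eqClasses}
  S=\bigcup_{i=1}^k(c_i+\Z^n)\qquad\text{and}\qquad A_i+2\Z^n=c_i+(\Z^n\setminus2\Z^n).
\end{equation}
The integer points of a hyperplane occupy at most $2^{n-1}<2^n-1$ classes modulo $2\Z^n$, and therefore each $A_i$ affinely spans $\R^n$.

If we move each $A_i$, together with $c_i+\Z^n$, by its own sufficiently small vector, then the polytope stays empty. Indeed, exposed points remain exposed, and $S\setminus P$ has positive distance from $P$. We may thus assume that, for all $i\ne j$, the number $1$ and the coordinates of $c_j-c_i$ are linearly independent over $\Q$. By Kronecker's theorem, the positive integer multiples of $c_j-c_i$ are then dense modulo $\Z^n$.

For $i\ne j$ let $P_{ij}=P_{ji}:=\conv(A_i\cup A_j)$. By density, we can define
\[
  p_{ij}:=\min\bigl\{p\in\N:\ c_i+p(c_j-c_i)+\Z^n\text{ meets }\interior(P_{ij})\bigr\}.
\]
Fix a point $x_{ij}\in\interior(P_{ij})$ in $c_i+p_{ij}(c_j-c_i)+\Z^n$. Since $\interior(P_{ij})$ misses $S$, we have $p_{ij}\ge2$.

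\begin{lem}\label{lemEven}
For all $i\ne j$ there is a vector $y_{ij}\in\Z^n$ with
\[
  x_{ij}=(1-p_{ij})c_i+p_{ij}c_j+2y_{ij}.
\]
\end{lem}

\begin{proof}
Write $p=p_{ij}$, $t=c_j-c_i$ and $x_{ij}=c_i+pt+z$ with $z\in\Z^n$. Assume that $z\notin2\Z^n$. By \eqref{eqClasses}, there are points $a\in A_i\cap(c_i+z+2\Z^n)$ and $b\in A_j\cap(c_j+z+2\Z^n)$. Both $(x_{ij}+a)/2$ and $(x_{ij}+b)/2$ lie in $\interior(P_{ij})$. For even $p$ the first of these points, and for odd $p$ the second, belongs to $c_i+\lceil p/2\rceil t+\Z^n$. As $1\le\lceil p/2\rceil<p$, this contradicts the minimality of $p$.
\end{proof}

We will treat a pair $\{i,j\}$ in one of two ways. When $p_{ij}$ or $p_{ji}$ is large, we find an integer functional of bounded width that takes a nearly odd value on $c_j-c_i$. When both numbers are small for many pairs, we combine the points $x_{ij}$ into a point of $S$ in the interior of $P$. The first alternative relies on the following finiteness theorem.

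\begin{thm}[{Nill and Ziegler~\cite[Thm.~1.2]{NillZiegler}}]\label{thmNZ}
Let $d\ge2$. For every hollow lattice $d$-polytope $Q$ outside finitely many unimodular equivalence classes, there is a linear map $\pi\colon\R^d\to\R^{d-1}$ with $\pi(\Z^d)=\Z^{d-1}$ such that $\pi(Q)$ is hollow.
\end{thm}

\begin{lem}\label{lemFunctional}
For every $d\in\N$ there is an $\omega(d)\in\N$ with the following property. If $Q$ is a hollow lattice $d$-polytope and $o\in\interior(Q)$, then some $u\in\Z^d$ satisfies $w(Q,u)\le\omega(d)$ and $\sprod{u}{o}\notin\Z$.
\end{lem}

\begin{proof}
For $d=1$ the polytope $Q$ is a unit segment, and $u=1$ works. Let $d\ge2$. If $Q$ has a projection $\pi$ as in Theorem~\ref{thmNZ}, then $\pi(o)\in\interior(\pi(Q))$. We apply the statement in dimension $d-1$ and compose the resulting functional with $\pi$. Otherwise, by unimodular invariance, we may assume that $Q$ belongs to a fixed finite list. Since $o\notin\Z^d$, some standard unit vector $u$ satisfies $\sprod{u}{o}\notin\Z$. The widths of the polytopes on the list with respect to the standard unit vectors are bounded.
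\end{proof}

From now on, $\omega:=\omega(n+1)$.

\begin{lem}\label{lemOdd}
For all $i\ne j$ there are a vector $u\in\Z^n$ and an odd integer $\rho$ such that $w(A_i,u)\le\omega$, $w(A_j,u)\le\omega$ and
\[
  |\rho-\sprod{u}{c_j-c_i}|\le\frac{\omega}{\max\{p_{ij},p_{ji}\}-1}.
\]
\end{lem}

\begin{proof}
Let $t:=c_j-c_i$. Consider the affine surjection
\[
  \varphi\colon\R^n\times\R\to\R^n,\qquad\varphi(x,\lambda):=c_i+x+\lambda t,
\]
whose fibers are the lines parallel to $v:=(-t,1)$. Put
\begin{gather*}
  C:=\conv\bigl(((A_i-c_i)\times\{0\})\cup((A_j-c_j)\times\{1\})\bigr),\\
  z^+:=(2y_{ij},\,p_{ij}),\qquad z^-:=(2y_{ji},\,1-p_{ji}),\qquad Q:=\conv(C\cup\{z^+,z^-\}).
\end{gather*}
Both $C$ and $Q$ are lattice $(n+1)$-polytopes. Lemma~\ref{lemEven} gives $\varphi(z^+)=x_{ij}$ and $\varphi(z^-)=x_{ji}$. Thus $\varphi(C)=\varphi(Q)=P_{ij}$, and $\varphi$ maps both $\interior(C)$ and $\interior(Q)$ onto $\interior(P_{ij})$.

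We claim that $Q$ is hollow. An integer point $(x,\lambda)\in\interior(Q)$ would satisfy $1-p_{ji}<\lambda<p_{ij}$, and
\[
  \varphi(x,\lambda)=c_i+\lambda(c_j-c_i)+x=c_j+(1-\lambda)(c_i-c_j)+x
\]
would lie in $\interior(P_{ij})$. This contradicts the minimality of $p_{ij}$ if $\lambda\ge1$, and that of $p_{ji}$ if $\lambda\le0$.

Since $x_{ij},x_{ji}\in\interior(P_{ij})$, there are real numbers $\mu^+,\mu^-$ such that $z^+-\mu^+v$ and $z^-+\mu^-v$ lie in $\interior(C)$. These two points have last coordinates strictly between $0$ and $1$, whence
\[
  \mu^+>p_{ij}-1\ge1\qquad\text{and}\qquad\mu^->p_{ji}-1\ge1 .
\]
It follows that $z^+-v$ and $z^-+v$ lie in $\interior(Q)$, and so does their midpoint
\[
  o:=\tfrac12(z^++z^-)\in\Z^n\times\tfrac12\Z .
\]
Lemma~\ref{lemFunctional} provides $(u,\rho)\in\Z^n\times\Z$ with $w(Q,(u,\rho))\le\omega$ and $\sprod{(u,\rho)}{o}\notin\Z$. The second condition forces $\rho$ to be odd. The first one bounds $w(A_i,u)$ and $w(A_j,u)$ by $\omega$. As $Q$ contains translates of the segments $[0,\mu^+v]$ and $[0,\mu^-v]$, it also gives
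\[
  \max\{\mu^+,\mu^-\}\cdot|\rho-\sprod{u}{t}|\le\omega .\qedhere
\]
\end{proof}

The convex combination for the second alternative is supplied by the next lemma. The two total weights are required to be $1/2$ in order to match the factor $2$ in Lemma~\ref{lemEven}.

\begin{lem}\label{lemWeights}
Let $\alpha,\beta,L$ be integers with $2\le\alpha,\beta\le L$. There are non-negative rational numbers $\lambda_s,\mu_s$, $s\in[2L]$, with $\sum_s\lambda_s=\sum_s\mu_s=\frac12$ such that the identity
\[
  X_L=\sum_{s=1}^{2L}\lambda_s\bigl((1-\alpha)X_{s-1}+\alpha X_s\bigr)+\sum_{s=1}^{2L}\mu_s\bigl((1-\beta)X_s+\beta X_{s-1}\bigr)
\]
holds in the indeterminates $X_0,\ldots,X_{2L}$.
\end{lem}

\begin{proof}
Let $F_s:=(1-\alpha)X_{s-1}+\alpha X_s$ and $G_s:=(1-\beta)X_s+\beta X_{s-1}$. We have
\[
  X_s=\frac1\alpha F_s+\Bigl(1-\frac1\alpha\Bigr)X_{s-1}\qquad\text{and}\qquad X_0=\frac{(\beta-1)F_1+\alpha G_1}{\alpha+\beta-1}.
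\]
Apply the first relation for $s=L,\ldots,1$ and then the second one. This writes $X_L$ as a rational convex combination of the $F_s$ and $G_s$ in which the $G_s$ have total weight at most $(1-1/\alpha)^L<1/2$. In the same way, the relations
\[
  X_{s-1}=\frac1\beta G_s+\Bigl(1-\frac1\beta\Bigr)X_s\qquad\text{and}\qquad X_{2L}=\frac{\beta F_{2L}+(\alpha-1)G_{2L}}{\alpha+\beta-1},
\]
used for $s=L+1,\ldots,2L$, give a representation of $X_L$ in which the $F_s$ have total weight at most $(1-1/\beta)^L<1/2$. A suitable rational convex combination of the two representations has both total weights equal to $1/2$.
\end{proof}

The two alternatives are brought together by Ramsey's theorem. It has been used before to bound Helly numbers, for lattices with sublattices removed, in~\cite{DLOR}.

\begin{proof}[Proof of Theorem~\ref{thmDistribution}(b)]
Let $L:=4\omega$. For all $\alpha,\beta\in\{2,\ldots,L\}$ fix weights as in Lemma~\ref{lemWeights}, and let $N\in\N$ be a common denominator of all these weights. Both $L$ and $N$ depend only on $n$.

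Let $U_i:=\{u\in\Z^n:w(A_i,u)\le\omega\}$. The set $A_i-A_i$ contains $n$ linearly independent integer vectors, and each $u\in U_i$ is determined by its inner products with them. Hence $|U_i|\le(2\omega+1)^n$, and we can fix an injection $\nu_i\colon U_i\to[(2\omega+1)^n]$.

Call a pair $i<j$ \emph{long} if $\max\{p_{ij},p_{ji}\}>L$, and \emph{short} otherwise. For a long pair, Lemma~\ref{lemOdd} yields $u_{ij}\in U_i\cap U_j$ such that $\sprod{u_{ij}}{c_j-c_i}$ is within $1/4$ of an odd integer. We color the pairs as follows:
\begin{itemize}
\item a long pair $i<j$ receives the color $(\nu_i(u_{ij}),\,\nu_j(u_{ij}))$;
\item a short pair $i<j$ receives the color $(p_{ij},\,p_{ji},\,y_{ij}+N\Z^n,\,y_{ji}+N\Z^n)$.
\end{itemize}
There are at most $(2\omega+1)^{2n}+L^2N^{2n}$ colors. By Ramsey's theorem, there is a number $\gamma(n)$ such that for $k>\gamma(n)$ some $2L+1$ indices have all their pairs of the same color. Suppose that this happens, and rename these indices $0,\ldots,2L$, keeping their order.

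Assume first that the pairs are long. Injectivity of $\nu_0$ gives $u_{01}=u_{02}$, and injectivity of $\nu_2$ gives $u_{02}=u_{12}$. For this common vector $u$, each of the three terms in
\[
  \sprod{u}{c_1-c_0}+\sprod{u}{c_2-c_1}-\sprod{u}{c_2-c_0}=0
\]
is within $1/4$ of an odd integer. Then $0$ is within $3/4$ of an odd integer, which is false.

Assume now that the pairs are short, with color $(\alpha,\beta,y^++N\Z^n,y^-+N\Z^n)$. With the weights fixed for $\alpha$ and $\beta$, consider the point
\[
  x:=\sum_{s=1}^{2L}\lambda_sx_{s-1,s}+\sum_{s=1}^{2L}\mu_sx_{s,s-1}.
\]
It is a convex combination of interior points of $P$, so $x\in\interior(P)$. By Lemmas~\ref{lemEven} and~\ref{lemWeights},
\begin{align*}
  x&=c_L+2\sum_{s}\lambda_sy_{s-1,s}+2\sum_{s}\mu_sy_{s,s-1}\\
   &=c_L+y^++y^-+2\sum_{s}\lambda_s(y_{s-1,s}-y^+)+2\sum_{s}\mu_s(y_{s,s-1}-y^-).
\end{align*}
The differences in the last line lie in $N\Z^n$, while $N\lambda_s$ and $N\mu_s$ are integers. Thus $x\in c_L+\Z^n\subseteq S$, which is impossible because $P$ is $S$-empty. We conclude that $k\le\gamma(n)$.
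\end{proof}

\section{Bounds for crystals}\label{sectCrystals}

We turn to Theorem~\ref{thmCrystals}, for which the lower bound is still missing. The idea can be seen in dimension three. The six points $(j,\binom j2,\lfloor j/3\rfloor)$, $j=0,\ldots,5$, form two unimodular triangles in adjacent lattice planes, so their convex hull is $\Z^3$-empty. They also lie on a parabolic cylinder, on six different rulings. This allows us to replace each of them by $k$ points on a tiny convex arc that is almost parallel to the rulings, and to keep all $6k$ points in convex position.

For the general construction, call a finite set $\Gamma\subseteq\R^d$ a \emph{cap} if each of its points is exposed in $\Gamma$ by a vector with last coordinate $-1$. We state the next two lemmas with a parameter $r$. The present section uses only $r=1$, and other values are needed in Section~\ref{sectCP}.

\begin{lem}\label{lemCubes}
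Let $q\ge2$ and $r\ge0$ be integers. There are sets $A\subseteq D\subseteq\Z^q\times\Z^r$ with $|D|=2^{q+r}$ and $|D\setminus A|=2^r$ such that
\begin{itemize}
\item[(i)] $D$ is the vertex set of a $\Z^{q+r}$-empty polytope;
\item[(ii)] each $a\in A$ is exposed in $D$ by a vector $(u,0)\in\R^q\times\R^r$ with $u_q=-1$.
\end{itemize}
\end{lem}

\begin{proof}
Choose distinct points $b_\sigma\in\Z^q$, $\sigma\in\{0,1\}^r$, of the form $(j,0,\ldots,0,j^2)$. They form a cap. Hence the set $K_\sigma$ of all $u\in\R^q$ with $u_q<0$ that expose $b_\sigma$ in this cap is a non-empty open cone.

Fix $\sigma$. The cone $K_\sigma$ contains a basis $f_1,\ldots,f_q$ of $\Z^q$. To find one, extend a primitive integer vector $f_1\in K_\sigma$ to a basis and add a large integer multiple of $f_1$ to the other basis vectors. Let
\[
  C_\sigma:=\{x\in\Z^q:\sprod{f_l}{x}\in\{0,1\}\text{ for all }l\in[q]\},
\]
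which is a unimodular image of $\{0,1\}^q$. Given $x\in C_\sigma\setminus\{0\}$, pick $i$ with $\sprod{f_i}{x}=1$. For every $\tau\ge0$, the vector
\[
  u=\tau f_i+\sum_{l=1}^q\bigl(2\sprod{f_l}{x}-1\bigr)f_l
\]
exposes $x$ in $C_\sigma$, and for large $\tau$ it belongs to $K_\sigma$. We fix such a vector, rescale it to have last coordinate $-1$, and call it $u_{\sigma,x}$.

For $M\in\N$ define
\[
  D:=\bigcup_{\sigma\in\{0,1\}^r}(Mb_\sigma+C_\sigma)\times\{\sigma\},\qquad A:=D\setminus\{(Mb_\sigma,\sigma):\sigma\in\{0,1\}^r\}.
\]
Every integer point of $\conv(D)$ lies over a vertex $\sigma$ of $[0,1]^r$. The part of $\conv(D)$ over $\sigma$ is a face, namely the unimodular cube with vertex set $(Mb_\sigma+C_\sigma)\times\{\sigma\}$. This proves (i). Since $u_{\sigma,x}$ exposes $b_\sigma$ in the cap and $x$ in $C_\sigma$, the vector $(u_{\sigma,x},0)$ exposes $(Mb_\sigma+x,\sigma)$ in $D$ once $M$ is large. This proves (ii).
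\end{proof}

\begin{lem}\label{lemSum}
Let $n=q+r$ with $q\ge2$ and $r\ge1$, let $A\subseteq D\subseteq\Z^n$ be as in Lemma~\ref{lemCubes}, and let $\Gamma\subseteq\R^r\times\R$ be a non-empty cap. Define the linear map
\[
  T_\eps\colon\R^r\times\R\to\R^q\times\R^r,\qquad T_\eps(x,\eta):=(\eps^2\eta\,e_q,\ \eps x),
\]
where $e_q$ is the last standard unit vector of $\R^q$. For all sufficiently small $\eps>0$, the set $S:=\Z^n+T_\eps(\Gamma)$ is a $|\Gamma|$-crystal, and
\begin{itemize}
\item[(i)] $S\cap\conv(B+T_\eps(\Gamma))=B+T_\eps(\Gamma)$ for $B=A$ and for $B=D$;
\item[(ii)] every point of $A+T_\eps(\Gamma)$ is a vertex of $\conv(D+T_\eps(\Gamma))$.
\end{itemize}
In particular, $\conv(A+T_\eps(\Gamma))$ is an $S$-empty polytope with $(2^n-2^r)|\Gamma|$ vertices.
\end{lem}

\begin{proof}
The map $T_\eps$ is injective, and the diameter of $T_\eps(\Gamma)$ tends to zero with $\eps$. So for small $\eps$ the $|\Gamma|$ points of $T_\eps(\Gamma)$ are pairwise incongruent modulo $\Z^n$.

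Let $y\in\Z^n$ and $t\in T_\eps(\Gamma)$ be such that $y+t\in\conv(B+T_\eps(\Gamma))$. Then the distance from $y$ to $\conv(B)$ is at most the diameter of $T_\eps(\Gamma)$. For small $\eps$ this implies $y\in\Z^n\cap\conv(B)=B$, which shows (i).

Let $a\in A$ be exposed in $D$ by $(u,0)$ with $u_q=-1$, and let $g\in\Gamma$ be exposed in $\Gamma$ by $(\xi,-1)$. Because of
\[
  \sprod{(u,\eps\xi)}{T_\eps(x,\eta)}=\eps^2\bigl(\sprod{\xi}{x}-\eta\bigr),
\]
the vector $(u,\eps\xi)$ exposes $T_\eps(g)$ in $T_\eps(\Gamma)$. For small $\eps$ it also exposes $a$ in $D$. Hence it exposes $a+T_\eps(g)$ in $D+T_\eps(\Gamma)$, which shows (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCrystals}]
The upper bound follows from Proposition~\ref{propEmpty} and Theorem~\ref{thmDistribution} by adding up the numbers of vertices in the $k$ translates.

For the lower bound, take $A\subseteq D$ from Lemma~\ref{lemCubes} with $q=n-1$ and $r=1$. For each of the two points $z\in D\setminus A$, fix a vector $v_z$ that exposes $z$ in $D$ and has non-zero last coordinate. Apply Lemma~\ref{lemSum} to the cap $\Gamma=\{(i,i^2):i\in[k]\}$ with a small rational $\eps$, and write $t_i:=T_\eps(i,i^2)$.

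By the choice of $v_z$, the values $\sprod{v_z}{t_i}$, $i\in[k]$, are pairwise distinct for small $\eps$. Let $i(z)$ be the index of the smallest one, and put
\[
  X:=(A+\{t_1,\ldots,t_k\})\cup\{z+t_{i(z)}:z\in D\setminus A\}.
\]
The points of $A+\{t_1,\ldots,t_k\}$ are vertices of $\conv(X)$ by Lemma~\ref{lemSum}(ii). For small $\eps$ the vector $v_z$ exposes $z+t_{i(z)}$ in $X$, since every other point of $X$ is close to a point of $D\setminus\{z\}$. For $j\ne i(z)$ we have $\sprod{v_z}{z+t_j}>\sprod{v_z}{z+t_{i(z)}}$, and so $z+t_j\notin\conv(X)$. Together with Lemma~\ref{lemSum}(i) for $B=D$, this gives $S\cap\conv(X)=X$. Thus $\conv(X)$ is $S$-empty, and Proposition~\ref{propEmpty} yields
\[
  h(S)\ge|X|=(2^n-2)k+2 .\qedhere
\]
\end{proof}

\section{A lower bound for cut-and-project sets}\label{sectCP}

To obtain Theorem~\ref{thmCP}, we use Lemma~\ref{lemCubes} twice, once in $\R^n$ and once in $\R^m$. The outcome is a crystal whose translates are indexed by the integer points of a window. A small perturbation then turns it into a cut-and-project set.

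\begin{proof}[Proof of Theorem~\ref{thmCP}]
Let $r:=\lfloor n/2\rfloor\ge1$. We first find a set $Z\subseteq\Z^m$ with
\[
  \Z^m\cap\conv(Z)=Z\qquad\text{and}\qquad|Z|\ge(1-2^{-r-1})\,2^m,
\]
and a linear map $\psi\colon\R^m\to\R^{r+1}$ that sends $Z$ bijectively onto a cap $\Gamma$. If $m\le r$, take $Z=\{0,1\}^m$ and let $\psi$ append zero coordinates. If $m>r$, apply Lemma~\ref{lemCubes} in $\Z^{r+1}\times\Z^{m-r-1}$, let $Z$ be the resulting set $A$, and let $\psi$ be the projection onto the first $r+1$ coordinates. Then $|Z|=2^m-2^{m-r-1}$. Property (i) of that lemma gives $\Z^m\cap\conv(Z)=Z$, and property (ii) shows that $\psi$ is injective on $Z$ and that $\psi(Z)$ is a cap.

Next we choose a linear map $\Psi\colon\R^m\to\R^n$ for which $S_0:=\Z^n+\Psi(Z)$ is a $|Z|$-crystal with a large empty polytope $P$. For $n\ge3$ we have $n-r\ge2$, and we let $\Psi:=T_\eps\circ\psi$ with $T_\eps$ from Lemma~\ref{lemSum}. That lemma provides an $S_0$-empty polytope $P$ with
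\[
  |\vx(P)|=(2^n-2^r)|Z|\ge(1-2^{r-n})(1-2^{-r-1})\,2^{n+m}\ge\bigl(1-2^{-\lceil n/2\rceil}\bigr)^2\,2^{n+m}.
\]
For $n=2$ we let $\Psi:=\eps\psi$ with a small $\eps>0$. Then $P:=\conv(\eps\Gamma)$ is $S_0$-empty and has $|Z|\ge\frac3{16}\cdot2^{2+m}$ vertices.

In both cases, consider the lattice
\[
  \Lambda_0:=\{(y+\Psi(z),\,z):y\in\Z^n,\ z\in\Z^m\}.
\]
Let $W$ be the Minkowski sum of $\conv(Z)$ and a closed ball about the origin whose positive radius is so small that $\Z^m\cap W=Z$. Then $\pi_1$ maps $\Lambda_0\cap(\R^n\times W)$ bijectively onto $S_0$. Hence it maps $V:=\Lambda_0\cap(P\times W)$ bijectively onto $\vx(P)$. Note that $\pi_2(V)\subseteq Z\subseteq\interior(W)$.

Let $G$ be a linear automorphism of $\R^{n+m}$, and put $\Lambda:=G(\Lambda_0)$ and $P':=\conv(\pi_1(G(V)))$. If $G$ is close enough to the identity, then $P'$ has $|V|$ vertices and $\pi_2(G(V))\subseteq W$. Moreover, $G^{-1}(P'\times W)$ then lies in a neighborhood of the compact set $P\times W$ that contains no point of $\Lambda_0\setminus V$. Consequently,
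\[
  \Lambda\cap(P'\times W)=G(V),
\]
which means that $P'$ is $S$-empty for $S:=\pi_1(\Lambda\cap(\R^n\times W))$.

Among the maps $G$ close to the identity, choose one for which the entries of some basis matrix of $\Lambda$ are algebraically independent over $\Q$. Then $\pi_1$ is injective on $\Lambda$, and $\pi_2(\Lambda)$ is dense in $\R^m$ by Kronecker's theorem. So $S$ is a cut-and-project set with window $W$, and Proposition~\ref{propEmpty} gives $h(S)\ge|\vx(P')|=|\vx(P)|$.
\end{proof}

\end{document}
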